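\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{microtype}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{emquestion}{Edholm--Mathew Question (Q1)}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\title[Simple Bergman kernel zeros on Hartogs triangles]
{Simple Zeros of the Bergman Kernel on Generalized Hartogs Triangles: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32A25, 30C15}
\keywords{Bergman kernel, generalized Hartogs triangle, Lu Qi-Keng problem}

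\begin{document}

\begin{abstract}
Let $K_\gamma$ be the Bergman kernel of
$\{|z_1|^\gamma<|z_2|<1\}\subset\C^2$, where $1<\gamma<2$. Fu recently
proved that certain sections of $K_\gamma$ close to the origin have
exactly $\lceil(\gamma-1)^{-1}\rceil-1$ zeros in a fixed disk, and that
these zeros are simple. We give a short proof of this theorem. The kernel
is expanded by total degree. Rouch\'e's theorem, applied to the first
term, gives the count. A multiple zero of the first term is never a zero
of the second, and simplicity follows on taking a logarithmic derivative.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

For a bounded domain $\Omega\subset\C^n$, let $A^2(\Omega)$ be the space
of holomorphic functions that are square integrable for Lebesgue measure.
Its reproducing kernel is the Bergman kernel of $\Omega$. When this
kernel vanishes nowhere on $\Omega\times\Omega$, one says that $\Omega$
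is a \emph{Lu Qi-Keng domain}. The property is preserved by
biholomorphisms; Boas~\cite{Boas} surveys its history.

This note concerns the generalized Hartogs triangles
\[
 H_\gamma=\{(z_1,z_2)\in\C^2:|z_1|^\gamma<|z_2|<1\},\qquad \gamma>0.
\]
The Bergman kernel of $H_\gamma$ at $(z,w)$ depends only on
$s=z_1\overline{w_1}$ and $t=z_2\overline{w_2}$, and we denote it by
$K_\gamma(s,t)$. Taking square roots shows that the pairs $(s,t)$ which
occur are exactly the points of $H_\gamma$.

The classical kernel $K_1(s,t)=\pi^{-2}t(1-t)^{-2}(t-s)^{-2}$ has no
zeros. Zeros were found for integers $\gamma\ge2$ by
Edholm~\cite[Corollary~4.2]{Edholm2016}, and for all real $\gamma>2$ by
Edholm and McNeal~\cite[Theorem~3.8]{EdholmMcNeal2017}. The remaining
interval is the subject of a question in~\cite{EdholmMathew2026}.

\begin{emquestion}
Determine the exponents $1<\gamma<2$ for which $K_\gamma$ vanishes at
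some point.
\end{emquestion}

Working on the line $s=t$, Edholm and Mathew~\cite{EdholmMathew2026}
found zeros when $\gamma=m/n$ with $m-n\in\{1,2\}$, and Deng and
Fu~\cite{DengFu2026} found them for every rational $\gamma>1$.
Fu~\cite{Fu2026} then answered the question completely by studying the
sections on which $t$ is a small constant. To state the result, set
\begin{equation}\label{eq:parameters}
 \delta=1-\frac1\gamma,\qquad
 c=\frac1\delta=1+\frac1{\gamma-1},\qquad
 d=\lceil c\rceil-2=\left\lceil\frac1{\gamma-1}\right\rceil-1 .
\end{equation}
For $1<\gamma<2$ we have $c>2$ and $d\ge1$. If $0<|t|<1$, then $(tv,t)$
belongs to $H_\gamma$ exactly when $|v|<|t|^{-\delta}$.

\begin{theorem}[Fu {\cite[Theorem~1.1]{Fu2026}}]\label{thm:main}
Let $1<\gamma<2$. There are $R_\gamma>3$ and $t_\gamma\in(0,1)$ with the
following property. If $0<|t|<t_\gamma$, then $R_\gamma<|t|^{-\delta}$,
and the function
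\[
 v\longmapsto K_\gamma(tv,t)
\]
has precisely $d$ zeros in $|v|<R_\gamma$, each of them simple.
\end{theorem}

In \cite{Fu2026} the parameter $t$ is positive. The proof below allows
complex $t$ at no extra cost. As Fu observed, the theorem completes the
solution of the Lu Qi-Keng problem for this family.

\begin{corollary}[Fu {\cite[Corollary~1.2]{Fu2026}}]\label{cor:class}
The Lu Qi-Keng domains among the $H_\gamma$, $\gamma>0$, are exactly
those for which $1/\gamma$ is an integer.
\end{corollary}

Our purpose is to simplify the proof of Theorem~\ref{thm:main}. Write
$x_+=\max(x,0)$ and
\begin{equation}\label{eq:p}
 p_x(v)=\sum_{n\ge1}n(x-n)_+\,v^{n-1},\qquad x\ge1.
\end{equation}
For $x>1$ this is a polynomial of degree $\lceil x\rceil-2$ with positive
coefficients. Grouping the monomials of the kernel by total degree gives
\[
 \pi^2c\,t\,K_\gamma(tv,t)=p_c(v)+t\,p_{2c}(v)+t^2p_{3c}(v)+\cdots,
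\]
and the count of zeros follows at once. The difficulty lies in
simplicity, because $p_c$ can have a multiple zero
(Example~\ref{ex:double}).

Fu handles this case in \cite[Lemmas~3.1 and~3.2]{Fu2026}. A multiple
zero $\zeta$ is located by elimination and is shown to be exactly double.
The inequality $p_{2c}(\zeta)<0$ is deduced from a cubic identity in two
parameters, and the sign of $p_c''(\zeta)$ is determined. The section is
then rescaled by $\sqrt t$ near $\zeta$, and Rouch\'e's theorem is applied
again to separate two zeros.

We keep from that paper the choice of sections, the limit polynomial
(there $P_\delta=\delta p_c$) and its closed form, the formula for
$\zeta$, and the statement $p_{2c}(\zeta)<0$. All of these are proved
here. The argument becomes shorter in four places.
\begin{enumerate}
\item The expansion by total degree displays $p_c$ and $p_{2c}$ directly.
It replaces the series with integer and fractional parts and the explicit
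estimate of its tail.
\item Fu's elimination identity is a Wronskian, and we read it off from
two extreme coefficients. The divisibility argument is the one familiar
from the Mason--Stothers theorem; see~\cite{Snyder}.
\item The inequality $p_{2c}(\zeta)<0$ is reduced to the two bounds
$0<L_1<1$ and $L_2<-1$ for values of one explicit function. The cubic
identity is not needed.
\item A logarithmic derivative replaces the local analysis at $\zeta$.
This is an elementary form of the standard fact that a smooth complex
curve has only isolated tangencies with the lines $t=\text{const}$,
unless it contains one of them. We need neither the multiplicity of
$\zeta$, nor $p_c''(\zeta)$, nor a rescaling.
\end{enumerate}
Fu's longer route also gives an asymptotic formula for the two zeros near
$\zeta$. That formula is not part of Theorem~\ref{thm:main}, and we do
not discuss it or the other theorems of~\cite{Fu2026}.

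\section{Preliminary Results}\label{sec:prelim}

The only fact about $H_\gamma$ used in the proof of the theorem is its
monomial basis.

\begin{lemma}[{\cite[Lemma~3.2]{EdholmMcNeal2017}}]\label{lem:basis}
An orthogonal basis of $A^2(H_\gamma)$ is given by the functions
$z_1^az_2^b$ with $a,b\in\Z$, $a\ge0$ and $b+1+(a+1)/\gamma>0$. Their
norms satisfy
\[
 \pi^2\,\|z_1^az_2^b\|^{-2}=(a+1)\Bigl(b+1+\frac{a+1}\gamma\Bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:expansion}
Let $\gamma>1$ and $\rho\ge1$. The series
$G(v,t)=\sum_{k\ge2}p_{kc}(v)\,t^{k-2}$ defines a holomorphic function on
the bidisk $|v|<\rho$, $|t|<\rho^{-c}$, with $G(v,0)=p_{2c}(v)$. At the
points of this bidisk with $t\ne0$ we have $(tv,t)\in H_\gamma$ and
\begin{equation}\label{eq:expansion}
 \pi^2c\,t\,K_\gamma(tv,t)=p_c(v)+t\,G(v,t).
\end{equation}
\end{lemma}

\begin{proof}
For $|v|<\rho$, the polynomial $p_x$ has fewer than $x$ terms, each of
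modulus at most $x^2\rho^x$. The series is therefore dominated by
$\sum_k(kc)^3\rho^{kc}|t|^{k-2}$, which converges locally uniformly for
$|t|<\rho^{-c}$. If also $t\ne0$, then $|v|<\rho<|t|^{-\delta}$, so
$(tv,t)\in H_\gamma$. By Lemma~\ref{lem:basis},
\[
 \pi^2K_\gamma(s,t)=\sum_{a\ge0}\sum_{b\in\Z}
   (a+1)\Bigl(b+1+\frac{a+1}\gamma\Bigr)_+s^at^b .
\]
Put $s=tv$, $n=a+1$ and $k=a+b+2$. Since $1/\gamma=1-1/c$, the general
term becomes $c^{-1}n(kc-n)_+v^{n-1}t^{k-2}$, and it vanishes for
$k\le0$. The convergence is absolute, so we may sum over $n$ first. This
gives \eqref{eq:expansion}.
\end{proof}

The polynomials $p_x$ have a convenient closed form in terms of
\[
 y=y(v)=\frac{1+v}{1-v}.
\]

\begin{lemma}\label{lem:closed}
Let $x=N+\alpha$, where $N\ge1$ is an integer and $0\le\alpha\le1$. For
$v\ne1$,
\begin{equation}\label{eq:closed}
 (1-v)^2p_x(v)=x-y+v^NL_{N,\alpha}(v),
\end{equation}
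where
\[
 L_{N,\alpha}(v)=(N+y)(1-\alpha+\alpha v)+\alpha v .
\]
\end{lemma}

\begin{proof}
Both sides are rational in $v$, so we may assume $|v|<1$. Then
$\sum_{n\ge1}nv^{n-1}=(1-v)^{-2}$ and
$\sum_{n\ge1}n^2v^{n-1}=y(1-v)^{-2}$. For an integer $m\ge1$, the
identity $(m-n)_+=(m-n)+(n-m)_+$ gives
\[
 p_m(v)=\sum_{n\ge1}n(m-n)v^{n-1}+v^m\sum_{j\ge1}(m+j)j\,v^{j-1}
       =\frac{m-y+(m+y)v^m}{(1-v)^2}.
\]
Each coefficient of $p_x$ is affine in $x$ on $[N,N+1]$. Hence
$p_x=(1-\alpha)p_N+\alpha p_{N+1}$, and \eqref{eq:closed} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:class}}
\label{sec:main}

One lemma about polynomials contains all the remaining computation.

\begin{lemma}\label{lem:key}
Let $c>2$. If $\zeta\in\C$ is a multiple zero of $p_c$, then $\zeta$ is
real and $p_{2c}(\zeta)<0$.
\end{lemma}

\begin{proof}
Write $c=N+\alpha$ with $N\in\Z$ and $0<\alpha\le1$, and put
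$\beta=1-\alpha$. The polynomial $p_c$ has degree $N-1$ and positive
coefficients. Hence $N\ge3$, $c>3$ and $\zeta\notin\{0,1\}$.

\smallskip
\emph{Step 1: the position of $\zeta$.}
By \eqref{eq:closed}, the polynomial $S=(1-v)^3p_c$ equals $A+v^NB$,
where
\[
 A=(c-1)-(c+1)v,\qquad
 B=\bigl(N+1-(N-1)v\bigr)(\beta+\alpha v)+\alpha v(1-v).
\]
The quadratic $B$ has constant term $(N+1)\beta$ and leading coefficient
$-N\alpha$. Consider the Wronskian $W=AS'-A'S$. The summand $A$ of $S$
contributes nothing to it, and a monomial $v^j$ contributes
$j(c-1)v^{j-1}-(j-1)(c+1)v^j$. Therefore
\[
 W=N(N+1)\bigl[\beta(c-1)v^{N-1}+\dots+\alpha(c+1)v^{N+2}\bigr],
\]
where the dots stand for terms of degrees $N$ and $N+1$. Since $(1-v)^3$
divides $S$, the factor $(1-v)^2$ divides $W$. The remaining linear
factor is determined by the two displayed coefficients:
\[
 W=N(N+1)\,v^{N-1}(1-v)^2\bigl[\beta(c-1)+\alpha(c+1)v\bigr].
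\]
Now $S(\zeta)=S'(\zeta)=0$, so $W(\zeta)=0$, and we obtain
\begin{equation}\label{eq:zeta}
 \alpha\zeta=-\beta\,\frac{c-1}{c+1},\qquad
 \beta+\alpha\zeta=\frac{2\beta}{c+1}.
\end{equation}
As $\zeta\ne0$, it follows that $\beta>0$ and $\zeta<0$. Since $c>3$, we
also have
\begin{equation}\label{eq:between}
 \beta/2<\alpha|\zeta|<\beta .
\end{equation}
From now on $y$ denotes $y(\zeta)$, which lies in $(-1,1)$ because
$\zeta<0$.

\smallskip
\emph{Step 2: $|\zeta|^N>c$.}
Let $L_1=L_{N,\alpha}(\zeta)$. By \eqref{eq:zeta},
\[
 L_1=\beta\,\frac{2(N+y)-(c-1)}{c+1}=\beta\,\frac{N+\beta+2y}{c+1}.
\]
Since $0<\beta<1$ and $3<N+\beta<c+1$, this gives
\begin{equation}\label{eq:L1}
 0<L_1<1+\frac{2y}{c+1}.
\end{equation}
In particular $L_1<2<c-y$. By \eqref{eq:closed}, the equation
$p_c(\zeta)=0$ yields
\[
 |\zeta|^N=\frac{c-y}{L_1}>1 .
\]
Thus $\zeta<-1$, and so $y<0$. Then \eqref{eq:L1} gives $L_1<1$, and the
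last display improves to $|\zeta|^N>c$.

\smallskip
\emph{Step 3: the sign of $p_{2c}(\zeta)$.}
From $|\zeta|>1$ and \eqref{eq:between} we get $\alpha<\beta$, that is,
$2\alpha<1$. Lemma~\ref{lem:closed} therefore applies to
$2c=2N+2\alpha$. By \eqref{eq:between} we have $2\alpha\zeta<-\beta$, and
hence $1-2\alpha+2\alpha\zeta<-\alpha$. As $2N+y>1$,
\[
 L_2:=L_{2N,2\alpha}(\zeta)
  =(2N+y)(1-2\alpha+2\alpha\zeta)+2\alpha\zeta<-\alpha-\beta=-1 .
\]
Finally, $\zeta^{2N}>c^2$ and $c>3$, so
\[
 (1-\zeta)^2p_{2c}(\zeta)=2c-y+\zeta^{2N}L_2<2c+1-c^2<0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose any $R=R_\gamma>3$ such that the $d$ zeros of $p_c$, counted with
multiplicity, lie in $|v|<R$. Apply Lemma~\ref{lem:expansion} with
$\rho=2R$, and consider only $t$ with $0<|t|<(2R)^{-c}$. Then
$R<|t|^{-\delta}$, and on $|v|<2R$ the function $K_\gamma(tv,t)$ is a
nonzero constant multiple of $p_c(v)+tG(v,t)$. For all small $|t|$ we
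have $|tG(v,t)|<|p_c(v)|$ on the circle $|v|=R$. By Rouch\'e's theorem,
the section then has $d$ zeros in $|v|<R$, counted with multiplicity.

It remains to show that these zeros are simple when $|t|$ is small
enough. Otherwise there are nonzero $t_j\to0$ and points $|v_j|<R$ such
that
\begin{equation}\label{eq:multiple}
 p_c(v_j)=-t_j\,G(v_j,t_j),\qquad
 p_c'(v_j)=-t_j\,\partial_vG(v_j,t_j).
\end{equation}
Along a subsequence, $v_j\to\zeta$ with $|\zeta|\le R$, and
\eqref{eq:multiple} gives $p_c(\zeta)=p_c'(\zeta)=0$. By
Lemma~\ref{lem:key}, $G(\zeta,0)=p_{2c}(\zeta)\ne0$. For large $j$ we may
thus divide the second equation in \eqref{eq:multiple} by the first:
\[
 \frac{p_c'(v_j)}{p_c(v_j)}=\frac{\partial_vG(v_j,t_j)}{G(v_j,t_j)} .
\]
The right side has a finite limit. The left side is unbounded, because
$p_c'/p_c$ has a pole at every zero of $p_c$. This contradiction proves
the theorem.
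\end{proof}

For completeness we recall how the classification is deduced
in~\cite{Fu2026}.

\begin{proof}[Proof of Corollary~\ref{cor:class}]
Write $1/\gamma=j+\tau$ with an integer $j\ge0$ and $0<\tau\le1$. The map
$(z_1,z_2)\mapsto(z_1z_2^{-j},z_2)$ carries $H_\gamma$ biholomorphically
onto $H_{1/\tau}$. If $1/\gamma$ is an integer, then $\tau=1$, and $K_1$
has no zeros. Otherwise $1/\tau>1$. In that case $K_{1/\tau}$ has zeros,
by Theorem~\ref{thm:main} if $1/\tau<2$, and by the results of
\cite{Edholm2016,EdholmMcNeal2017} quoted in the introduction if
$1/\tau\ge2$.
\end{proof}

We close with an exponent, noticed in \cite{Fu2026}, for which the
hypothesis of Lemma~\ref{lem:key} is met.

\begin{example}\label{ex:double}
Let $\gamma=\sqrt6-1$. Then $c=2+\sqrt{3/2}$ and $d=2$, and
\[
 p_c(v)=(c-1)+2(c-2)v+3(c-3)v^2=3(c-3)\bigl(v+1+\sqrt{2/3}\,\bigr)^2 .
\]
The limit polynomial has a double zero, yet for every small $t\ne0$ the
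two zeros of $K_\gamma(tv,t)$ near $-1-\sqrt{2/3}$ are distinct.
\end{example}

\end{document}
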